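\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof}{\vspace{3pt}\textsc{Proof:}\quad }
                       {\hfill \hbox{q.e.d.}\vspace{3pt}}

\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\UU{{\mathcal U}}
\def\VV{{\mathcal V}}
\def\KB{{\mathsf B}}
\def\KT{{\mathsf T}}
\def\KP{{\mathsf P}}
\def\KK{{\mathsf K}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\sub{\subseteq}
\def\overlap{\between}
\def\eps{\mathrel{\varepsilon}}
\def\down{{\downarrow}}
\def\cov{\lhd}
\renewcommand{\land}{\mathrel\&}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\epsat}[1]{\mathrel{\varepsilon_{#1}}}

\title{The intuitionistic laws of closure and interior}
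\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We axiomatize the first-order laws which link closure and interior intuitionistically. For topological spaces and for reduced basic topologies the axioms include an explicit infinite sequence, and we prove that no finite set of laws is complete. For cover and positivity, two laws added to the definition of a positive topology are enough. The rational line satisfies no further law without equality, while the real line does.
\end{abstract}

\bigskip

Classically, the link between closure and interior is the single equation $cl=-int-$. Together with the usual axioms for $int$, it yields every first-order statement about the two operators which holds in all topological spaces \cite{MZ,sgro}.

Intuitionistically this equation is lost. Ciraulo and Sambin \cite{CS} put in its place the \emph{compatibility} of a closure operator $\A$ with an interior operator $\J$: if $\A U$ meets $\J V$, then so does $U$. From it they obtain a Galois connection, and they observe that it accounts for a large part of what can be proved about $cl$ and $int$. One would like to know the remaining part. The same question arises in pointfree topology, where $\A$ and $\J$ are the cover and the positivity relation: which axioms give everything that can be proved about them by means of points? This is the completeness problem for formal topology with binary positivity, discussed by Valentini \cite{val01,val05}.

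We answer both questions for \emph{elementary} laws. These are the statements which use arbitrary connectives, quantifiers over elements, and arbitrarily nested occurrences of $\A$ and $\J$, while subsets occur only as parameters.

In section~\ref{laws} we fix the language and list the axioms. The main novelty is a sequence of laws $\Theta_n$, which are classical consequences of compatibility. In section~\ref{completeness} we prove that the axioms are complete in three cases: for reduced basic topologies, for closure and interior in topological spaces, and for cover and positivity in concrete spaces (theorem~\ref{main}). The proof is intuitionistic and applies to arbitrary elementary theories.

In the third case finitely many schemes suffice. In section~\ref{infinite} we prove that this is impossible in the other two (theorem~\ref{nonfinite}). So no finite strengthening of compatibility by elementary laws captures the link between closure and interior.

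McKinsey and Tarski \cite{MT} proved that an identity between the topological operations holds in all spaces as soon as it holds in $\Q$, or in $\R$. In section~\ref{rationals} we prove an intuitionistic version for $\Q$, which covers all elementary laws without equality. In section~\ref{counterexamples} we show that the statement for $\R$ fails, already for identities. We also show that closure and pseudo-complement generate infinitely many operators, in place of Kuratowski's fourteen. The constructive form of Kuratowski's problem is studied in \cite{ciraulo}; as far as we know this case was open.

The closest earlier completeness theorem is due to de Groot \cite{degroot}; see also \cite{DG}. He axiomatizes a propositional modal logic whose modalities are read as in (\ref{operators}) below, over arbitrary neighbourhood systems. The translation method and the law (Pos) occur there. The canonical model of section~\ref{completeness} follows the pattern of \cite{pretop}, and enriches it with generic points in the manner of \cite{JT}. As usual for independence results, we reason classically about the countermodels in sections~\ref{infinite}--\ref{counterexamples}.

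\section{Elementary laws}\label{laws}

We write $U\overlap V$ when $U\cap V$ is inhabited, and $-U$ for the pseudo-complement of $U$. A \emph{basic pair} \cite{some points} is a relation $a\eps u$ between elements $a$ of a set $S$ and elements $u$ of a set $X$. We put $Z_u=\{a\mid a\eps u\}$ and define two operators on the subsets of $S$:
\begin{equation}\label{operators}
\begin{array}{rcl}
a\in\A U&\Longleftrightarrow&\forall u\,(a\eps u\to U\overlap Z_u),\\
a\in\J U&\Longleftrightarrow&\exists u\,(a\eps u\land Z_u\sub U).
\end{array}
\end{equation}
We also put $a\down b=\A\{a\}\cap\A\{b\}$ and $U\down V=\bigcup_{a\in U,\,b\in V}a\down b$. We assume that $S$ and $X$ are inhabited. For $X$ this is no restriction, since one can add an element $u$ with $Z_u$ empty.

We consider three classes.
\begin{itemize}
\item[$\KB$:] all basic pairs. Impredicatively, the resulting triples $(S,\A,\J)$ are exactly the \emph{reduced} basic topologies, those in which $\A$ is the greatest closure operator compatible with $\J$ \cite[section~5.1]{CS}.
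\item[$\KT$:] those in which the $Z_u$ form a base for a topology on $S$. That is, every $a$ lies in some $Z_u$, and $a\in Z_u\cap Z_v$ implies $a\in Z_w\sub Z_u\cap Z_v$ for some $w$. Here $\A=cl$ and $\J=int$.
\item[$\KP$:] those in which $a,b\in Z_u$ implies $a\down b\overlap Z_u$. Here $S$ is a set of basic opens, and the $u$ with $Z_u$ inhabited are the points of a \emph{concrete space}. The relations $a\in\A U$ and $a\in\J U$ are its cover and its positivity relation.
\end{itemize}

\subsection{The language}

Take first-order logic with equality and with countably many predicate symbols of each arity. An \emph{abstract} is an expression $U=\{x\mid\varphi\}$, where $\varphi$ may have other free variables; $b\in U$ stands for $\varphi[b/x]$. We obtain the \emph{elementary formulas} by adding one formation rule: if $a$ is a variable and $U$ an abstract, then $a\in\A U$ and $a\in\J U$ are formulas. We use $S$, $\{b\}$, $\A U$, $\J U$, $\cap$, $\cup$, $\sub$, $\overlap$ and $\down$ as the obvious abbreviations. Derivations are intuitionistic, with the equality axioms for all formulas.

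By unfolding (\ref{operators}), an elementary formula $\varphi$ becomes an ordinary first-order formula $\varphi^*$ with two sorts $S$ and $X$. In this language each class $\KK$ among $\KB,\KT,\KP$ is defined by a finite set $\KK^*$ of sentences.

\begin{definition}
An elementary formula $\varphi$ is a \emph{$\KK$-law} if $\varphi^*$ is intuitionistically derivable from $\KK^*$.
\end{definition}

This notion does not depend on the constructive foundation one adopts. A $\KK$-law is provable, for all members of $\KK$ and all interpretations of the predicate symbols, in any of the usual ones. A formula which is not a $\KK$-law fails in a structure with truth values in a frame $H$. It therefore fails for a member of $\KK$ in the Heyting-valued universe $V^H$, which is a model of the set theory IZF \cite{grayson}. So the $\KK$-laws are also the elementary statements which IZF proves for all members of $\KK$.

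\subsection{The axioms}

The definition of a basic topology consists of the following schemes:
\[
\mathrm{(BT)}\qquad
\begin{array}{c}
U\sub\A U,\qquad U\sub\A V\to\A U\sub\A V,\\
\J U\sub U,\qquad \J U\sub V\to\J U\sub\J V,\\
\A U\overlap\J V\to U\overlap\J V.
\end{array}
\]
The first two lines say that $\A$ is expansive, that $\J$ is contractive, and that both are monotone and idempotent. The last line is compatibility. We need four further groups of schemes:
\[
\begin{array}{ll}
\mathrm{(Pos)}&(a\in\J S\to a\in\A U)\to a\in\A U;\\[2pt]
\mathrm{(Top)}&S\sub\J S,\quad \J U\cap\J V\sub\J(U\cap V),\quad \A U\cap\J V\sub\A(U\cap\J V);\\[2pt]
\mathrm{(Conv)}&\A U\cap\A V\sub\A(U\down V);\\[2pt]
\mathrm{(Loc)}&a\in\J V\to a\in\J\{b\mid a\down b\overlap\J V\}.
\end{array}
\]
A structure satisfying (BT) and (Conv) is a \emph{positive topology} \cite{book}. The scheme (Pos) is the positivity axiom of formal topology; for reduced basic topologies it is proved in \cite[section~4.1]{CS}. It follows trivially from (Top).

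\begin{definition}
For an abstract $U$ and a finite inhabited set $F$ of variables, put
\[
\theta^U_0(F)=\bigvee_{b\in F}b\in U,\qquad
\theta^U_{n+1}(F)=\bigvee_{b\in F}b\in\A\{c\mid\theta^U_n(F\cup\{c\})\},
\]
where $c$ is a new variable. The scheme $\Theta_n$ is
\[
\theta^U_n(\{a\})\to a\in\A U.
\]
\end{definition}

One can read $\theta^U_n(F)$ as a way to search an unknown neighbourhood of $F$ for a point of $U$. At each of $n$ steps, one chooses a point already found and a subset to which it is adherent, and receives a new point of the neighbourhood in that subset.

By induction, $\theta^U_n(F)$ implies $\theta^U_n(F')$ for $F\sub F'$. So $\theta^U_n(F)$ implies $\{c\mid\theta^U_n(F\cup\{c\})\}=S$, and hence
\begin{equation}\label{increasing}
\theta^U_n(F)\to\theta^U_{n+1}(F).
\end{equation}
This uses only that $\A$ is monotone and expansive. In particular $\Theta_{n+1}$ implies $\Theta_n$.

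\begin{definition}
The three systems of axioms are:
\[
\begin{array}{lcl}
Ax(\KB)&=&\mathrm{(BT)}+\mathrm{(Pos)}+\{\Theta_n\mid n\in\N\},\\
Ax(\KT)&=&\mathrm{(BT)}+\mathrm{(Top)}+\{\Theta_n\mid n\in\N\},\\
Ax(\KP)&=&\mathrm{(BT)}+\mathrm{(Conv)}+\mathrm{(Pos)}+\mathrm{(Loc)}.
\end{array}
\]
\end{definition}

\begin{proposition}\label{soundness}
Every axiom of $Ax(\KK)$ is a $\KK$-law.
\end{proposition}
\begin{proof}
(BT) is immediate from (\ref{operators}). For (Pos), let $a\eps u$. Then $a\in\J S$, so the premise gives $a\in\A U$, and hence $U\overlap Z_u$.

For $\Theta_n$, we show by induction that $F\sub Z_u$ and $\theta^U_n(F)$ imply $U\overlap Z_u$. This is clear for $n=0$. If $F\sub Z_u$ and $\theta^U_{n+1}(F)$, then some $c\in Z_u$ satisfies $\theta^U_n(F\cup\{c\})$, and the induction hypothesis applies.

In $\KT$, the first two parts of (Top) are standard. For the third, let $a\in\A U\cap\J V$ and $a\eps u$. There is $w$ with $a\in Z_w\sub Z_u\cap V$. Then $Z_w$ meets $U$ and is contained in $Z_u\cap\J V$.

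In $\KP$, if $Z_u$ meets $U$ and $V$, then it meets $U\down V$; this gives (Conv). If $a\in Z_u\sub V$, then for every $b\in Z_u$ the subset $a\down b$ meets $Z_u\sub\J V$; this gives (Loc).
\end{proof}

\begin{remark}\rm
Neither (Pos) nor (Loc) follows from the other axioms of $Ax(\KP)$. Let $S=\{a,b\}$ with $a\neq b$, and let $\A$ be the identity. If $\J$ is constantly empty, only (Pos) fails. If $\J V=\{x\mid V=S\}$, only (Loc) fails, because $a\in\J S$ and $a\notin\J\{a\}$.

The second structure satisfies $Ax(\KT)$ without being reduced. So the theorem below describes the laws of the three classes; it does not say that every model of the axioms belongs to them.
\end{remark}

\section{Completeness}\label{completeness}

\begin{theorem}\label{main}
Let $\KK$ be $\KB$, $\KT$ or $\KP$, let $\Delta$ be a set of elementary sentences, and let $\varphi$ be an elementary formula. Then
\[
Ax(\KK)+\Delta\vdash\varphi\qquad\textrm{if and only if}\qquad\KK^*+\Delta^*\vdash\varphi^*.
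\]
In particular, the $\KK$-laws are exactly the theorems of $Ax(\KK)$.
\end{theorem}

For $\KP$ this is a conservativity result. Take any elementary theory of a positive topology which includes (Pos) and (Loc). One may add points to it, and assume that cover and positivity are given by their pointwise definitions, without obtaining any new elementary theorem.

One direction is proposition~\ref{soundness}. For the other we build a model of $\KK^*$ in which the truth of $\varphi^*$ amounts to the derivability of $\varphi$. For the rest of this section $\KK$ and $\Delta$ are fixed, and $\vdash$ denotes derivability over $Ax(\KK)+\Delta$.

\subsection{Conditions}

A \emph{name} is a pair $u=(V_u,n)$, where $V_u$ is an abstract and $n\in\N$. It stands for an unknown member of $X$ with $Z_u\sub\J V_u$, of which finitely many elements will be revealed at each stage. A \emph{label} is a singleton of names in the cases $\KB$ and $\KP$, and any finite set of names in the case $\KT$. It stands for the corresponding intersection.

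For a finite set $F$ of variables, put $\down F=\bigcap_{b\in F}\A\{b\}$. Let $\pi(V,\emptyset)$ be the true formula, and for $F$ inhabited let $\pi(V,F)$ be
\[
\bigwedge_{b\in F}b\in\J V\quad\textrm{in the cases $\KB$ and $\KT$,}\qquad\quad
\down F\overlap\J V\quad\textrm{in the case $\KP$.}
\]
In all cases $b\in\J V$ implies $\pi(V,\{b\})$, and $\pi(V,F)$ implies $b\in\J V$ for $b\in F$. In the case $\KP$ the latter holds by compatibility.

\begin{definition}
A \emph{condition} $p$ consists of a finite set $\Gamma_p$ of formulas and of finite sets $F^p_u$ of variables, empty outside a given finite set of names $u$, such that $\Gamma_p\vdash\pi(V_u,F^p_u)$ for all $u$. We write $q\geq p$ if $\Gamma_q\supseteq\Gamma_p$ and $F^q_u\supseteq F^p_u$ for all $u$.
\end{definition}

We write $p\vdash\varphi$ for $\Gamma_p\vdash\varphi$. For a label $e$, we write $a\epsat{p}e$ if for every $u\in e$ there is $b\in F^p_u$ with $p\vdash a=b$. A variable is \emph{fresh} if it lies in no $F^p_u$ and is not free in $\Gamma_p$, in any $V_u$ with $F^p_u$ inhabited, or in any other formula under discussion.

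The elements which can be added to a label $e$ at $p$ form the abstract
\[
\Omega_{p,e}=\Big\{c\ \Big|\ \bigwedge_{u\in e}\pi(V_u,F^p_u\cup\{c\})\Big\}.
\]
Indeed, one obtains a condition from $p$ by adding $c\in\Omega_{p,e}$ to $\Gamma_p$, and $c$ to $F^p_u$ for all $u\in e$. We call this \emph{putting $c$ into $e$}.

\begin{lemma}\label{omega}
If $a\epsat{p}e$, then $p\vdash a\in\J\Omega_{p,e}$.
\end{lemma}
\begin{proof}
We argue from the hypotheses $\Gamma_p$. In the cases $\KB$ and $\KT$ we have $\Omega_{p,e}=\bigcap_{u\in e}\J V_u$. This subset contains $a$. It is fixed by $\J$, by idempotence and, in the case $\KT$, by (Top).

In the case $\KP$, let $e=\{u\}$ and $F=F^p_u$. There is $d\in\down F\cap\J V_u$. For every $c$ we have $d\down c\sub\down(F\cup\{c\})$, and so $\{c\mid d\down c\overlap\J V_u\}\sub\Omega_{p,e}$. Hence $d\in\J\Omega_{p,e}$ by (Loc). Since $d\in\A\{a\}$, compatibility gives $a\in\J\Omega_{p,e}$.
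\end{proof}

\subsection{The cover on conditions}

A \emph{task} at $p$ is an instance of one of the hypotheses on the left below. An extension $q\geq p$ \emph{fulfils} it if it satisfies the corresponding requirement on the right. Tasks of kind 6 are present only in the case $\KP$.
\begin{center}
\begin{tabular}{lll}
1.&$p\vdash\bot$&never fulfilled\\
2.&$p\vdash\alpha\vee\beta$&$q\vdash\alpha$ or $q\vdash\beta$\\
3.&$p\vdash\exists x\,\alpha(x)$&$q\vdash\alpha(c)$ for some $c$\\
4.&$p\vdash a\in\J V$&$a\in F^q_u$ for some $u$ with $V_u=V$\\
5.&$a\epsat{p}e$ and $p\vdash a\in\A W$&$c\epsat{q}e$ and $q\vdash c\in W$ for some $c$\\
6.&$a\epsat{p}e$ and $b\epsat{p}e$&$c\epsat{q}e$ and $q\vdash c\in a\down b$ for some $c$
\end{tabular}
\end{center}
For a task of kind 6 we write $W=a\down b$. Each task is fulfilled by certain \emph{standard} extensions, in which $c$ is a fresh variable.
\begin{itemize}
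\item For kind 1 there is none.
\item For kind 2 there are two: add $\alpha$, or add $\beta$.
\item For kind 3, add $\alpha(c)$.
\item For kind 4, choose $u$ with $V_u=V$ and $F^p_u$ empty, and add $a$ to $F^p_u$.
\item For kinds 5 and 6, put $c$ into $e$ and add $c\in W$.
\end{itemize}

\begin{lemma}\label{conservative}
If the standard extensions for a task at $p$ derive a formula $\varphi$ in which $c$ is not free, then $p\vdash\varphi$.
\end{lemma}
\begin{proof}
For kinds 1--3 this is logic, and for kind 4 no formula is added. For kinds 5 and 6 it is enough to show $p\vdash W\overlap\Omega_{p,e}$. For kind 5 this follows from lemma~\ref{omega} by compatibility. For kind 6, with $e=\{u\}$, every element of the inhabited subset $\down F^p_u\cap\J V_u$ lies in both $a\down b$ and $\Omega_{p,e}$.
\end{proof}

Let $\UU$ be an upward closed set of conditions. We define $p\cov\UU$ inductively. It holds if $p\in\UU$, and it holds if there is a task at $p$ such that $q\cov\UU$ for all $q\geq p$ which fulfil it. Put $\overline{\UU}=\{p\mid p\cov\UU\}$.

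A task at $p$ is also a task at every extension of $p$. So the usual inductions show that $\overline{\UU}$ is upward closed, and that $\UU\mapsto\overline{\UU}$ is a closure operator which preserves binary intersections. Its fixed points form a frame $H$. In $H$, meets are intersections, joins are closures of unions, and
\[
\UU\to\VV\ =\ \{p\mid\textrm{every $q\geq p$ in $\UU$ is in $\VV$}\}.
\]
By lemma~\ref{conservative}, the set $[\varphi]=\{p\mid p\vdash\varphi\}$ belongs to $H$ for every $\varphi$.

The next lemma is the heart of the proof. It turns a cover into a single formula.

\begin{lemma}\label{extraction}
Let $u$ be a name with $V_u=S$, let $F=F^p_u$ be inhabited, and assume
\[
p\cov\{q\mid c\epsat{q}\{u\}\textrm{ and }q\vdash c\in U\textrm{ for some }c\}.
\]
In the cases $\KB$ and $\KT$, we have $p\vdash\theta^U_n(F)$ for some $n$. In the case $\KP$, we have $p\vdash\down F\sub\A U$.
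\end{lemma}
\begin{proof}
We argue by induction on the cover. If $p$ lies in the displayed set, then $p\vdash b\in U$ for some $b\in F$, and both conclusions are clear. Otherwise there is a task at $p$, and the conclusion holds for its standard extensions.

Suppose the task is of kind 1--4, or its label does not contain $u$. Then the standard extensions leave $F$ unchanged, and lemma~\ref{conservative} applies. For kind 2 we use (\ref{increasing}) to obtain the same $n$ in both extensions.

There remain the tasks of kind 5 or 6 whose label $e$ contains $u$. Write $\Omega$ for $\Omega_{p,e}$; we argue from $\Gamma_p$.

\emph{Cases $\KB$ and $\KT$.} Since $c$ is fresh, the induction hypothesis gives
\[
W\cap\Omega\sub\{c\mid\theta^U_n(F\cup\{c\})\}
\]
for some $n$. We claim that $a\in\A(W\cap\Omega)$. In the case $\KT$ this follows from $a\in\A W$, lemma~\ref{omega} and the third part of (Top). In the case $\KB$ we have $\Omega=\J S$. By (Pos), every element of $W$ lies in $\A(W\cap\J S)$, and hence so does $a$. This proves the claim. Since $a$ is equal to a member of $F$, we obtain $\theta^U_{n+1}(F)$.

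\emph{Case $\KP$.} The induction hypothesis gives
\begin{equation}\label{ih}
\forall c\,\big(c\in W\cap\Omega\ \to\ \down(F\cup\{c\})\sub\A U\big).
\end{equation}
For both kinds of task we have $\down F\sub\A W$. Let $d\in\down F$. Then $d\in\A(W\down\{d\})$ by (Conv), so it is enough to prove $W\down\{d\}\sub\A U$.

Let $d'\in W\down\{d\}$. Then $d'\in\down(F\cup\{c\})$ for some $c\in W$. If $d'\in\J S$, then $d'$ witnesses $c\in\Omega$, and (\ref{ih}) gives $d'\in\A U$. So $d'\in\A U$ by (Pos).
\end{proof}

\subsection{The model}

We define an $H$-valued structure. The elements of sort $S$ are the variables, and those of sort $X$ are the labels. For an atomic formula $\alpha$ of sort $S$, including equations, put $\val{\alpha}=[\alpha]$. Also put
\[
\val{a\eps e}=\overline{\{p\mid a\epsat{p}e\}}.
\]
The equality axioms hold, since $\epsat{p}$ respects derivable equality. In what follows, each free variable denotes itself.

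\begin{lemma}\label{truth}
$\val{\varphi^*}=[\varphi]$ for every elementary formula $\varphi$.
\end{lemma}
\begin{proof}
We use induction on the complexity of $\varphi$. Atomic formulas and conjunctions are trivial. For $\bot$, $\vee$ and $\exists$, use the tasks of kinds 1--3 and the fact that $[\varphi]$ is closed. For implication, extend a condition by the antecedent. For $\forall$, use a fresh variable.

\emph{The formula $a\in\J U$.} By the induction hypothesis,
\[
\val{(a\in\J U)^*}=\bigvee_e\big(\val{a\eps e}\cap\VV_e\big),\qquad\textrm{where}\quad
\VV_e=\bigcap_c\big(\val{c\eps e}\to[c\in U]\big).
\]
If $V_u=U$, then $c\epsat{q}\{u\}$ implies $q\vdash c\in\J U$, and hence $q\vdash c\in U$. So $\VV_{\{u\}}$ contains all conditions. The tasks of kind 4 now give $[a\in\J U]\sub\val{(a\in\J U)^*}$.

Since $[a\in\J U]$ is closed, for the converse it is enough to consider $p\in\VV_e$ with $a\epsat{p}e$. Put a fresh $c$ into $e$. The resulting condition derives $c\in U$, and so $p\vdash\Omega_{p,e}\sub U$. Lemma~\ref{omega} gives $p\vdash a\in\J U$.

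\emph{The formula $a\in\A U$.} By the induction hypothesis,
\[
\val{(a\in\A U)^*}=\bigcap_e\Big(\val{a\eps e}\to\bigvee_c\big(\val{c\eps e}\cap[c\in U]\big)\Big).
\]
The tasks of kind 5 show that this set contains $[a\in\A U]$.

Conversely, let $p$ belong to it. Choose $u$ with $V_u=S$ and $F^p_u$ empty. Let $q$ be obtained by adding $a\in\J S$ to $\Gamma_p$ and $a$ to $F^p_u$. Then $q$ satisfies the hypothesis of lemma~\ref{extraction} with $F=\{a\}$. So $q\vdash\theta^U_n(\{a\})$ for some $n$ or, in the case $\KP$, $q\vdash\A\{a\}\sub\A U$. Either way $q\vdash a\in\A U$, in the former case by $\Theta_n$. Thus $p\vdash a\in\J S\to a\in\A U$, and (Pos) gives $p\vdash a\in\A U$.
\end{proof}

\begin{proof}(of theorem~\ref{main})
The structure satisfies $\KK^*$. In the case $\KT$, the empty label contains every element, and $\val{a\eps e\cup e'}=\val{a\eps e}\cap\val{a\eps e'}$. In the case $\KP$, use the tasks of kind 6 and lemma~\ref{truth} for the formula $c\in a\down b$.

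By lemma~\ref{truth} the structure also satisfies $\Delta^*$. So if $\KK^*+\Delta^*\vdash\varphi^*$, then $[\varphi]=\val{\varphi^*}$ contains every condition. It contains in particular the empty one, which means that $Ax(\KK)+\Delta\vdash\varphi$.
\end{proof}

\section{No finite set of laws is complete}\label{infinite}

An \emph{instance} of a law is obtained by substituting elementary formulas, possibly with parameters, for its predicate symbols. The system $Ax(\KP)$ consists of the instances of finitely many laws. The same is true of the classical theory of closure and interior.

Classically, moreover, every $\Theta_n$ follows from (BT). Indeed, $\theta^U_n(F)$ implies $F\overlap\A U$ by induction on $n$: if $F$ does not meet $\A U$, then $\{c\mid\theta^U_n(F\cup\{c\})\}\sub\A U$, and so $\theta^U_{n+1}(F)$ fails. Intuitionistically the situation is quite different.

\begin{theorem}\label{nonfinite}
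For $n\geq2$, the scheme $\Theta_{n+3}$ is not derivable from $\mathrm{(BT)}+\mathrm{(Top)}+\Theta_n$. Hence, for $\KK=\KB$ and for $\KK=\KT$, there is no finite set of $\KK$-laws whose instances yield all $\KK$-laws.
\end{theorem}

The second statement follows from the first. By theorem~\ref{main} and (\ref{increasing}), finitely many $\KK$-laws are derivable from $\mathrm{(BT)}+\mathrm{(Top)}+\Theta_n$ for some $n\geq 2$. This system is closed under substitution, so it derives their instances too. But it does not derive all instances of $\Theta_{n+3}$, which are $\KK$-laws.

We prove the first statement by means of a Kripke model. Fix $n\geq2$.

\subsection{A Kripke model}

A \emph{world} is a pair $w=(L,D)$ of disjoint subsets of $\Q$ such that $D$ and $\Q\setminus(L\cup D)$ are both dense in $\Q$. We call a rational \emph{live} at $w$ if it is in $L$, \emph{dead} if it is in $D$, and \emph{unused} otherwise. We put $(L,D)\leq(L',D')$ if $D\sub D'$ and $L\sub L'\cup D'$.

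So one can extend a world by \emph{killing} any set of live points. One can also make live, or dead, any set of unused points which is finite in each bounded interval.

The domain at $w$ is $S_w=L\cup D\cup\{\infty\}$, where $\infty$ is greater than all rationals and is neither live nor dead. Equality is identity. One unary predicate symbol $P$ is forced exactly of the dead points, and the other predicate symbols are never forced.

The \emph{tests} for $a\in S_w$ at $w$ are the following subsets of $S_w$:
\begin{itemize}
\item[(i)] $S_w$ itself;
\item[(ii)] $\{a\}$, provided that $a\neq\infty$ and at most $n$ live points are greater than $a$;
\item[(iii)] $\{\infty\}\cup\{x\in L\mid x>r\}$ for any $r\in\Q$, provided that $a=\infty$ and $L$ is unbounded above.
\end{itemize}
To the usual clauses for forcing we add:
\begin{itemize}
\item[] $w\Vdash a\in\A U$ if, for all $w'\geq w$, every test for $a$ at $w'$ contains some $c$ with $w'\Vdash c\in U$;
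\item[] $w\Vdash a\in\J U$ if $w\Vdash\forall x\,(x\in U)$.
\end{itemize}
Forcing is persistent, and so intuitionistic logic is sound. We say that a test at $w$ \emph{misses} $U$ if none of its elements is forced at $w$ to be in $U$.

The \emph{type} of a tuple at $w$ records the order and equality relations between its entries, and which entries are live, dead or $\infty$.

\begin{lemma}\label{types}
If $\bar a$ has the same type at $w$ as $\bar b$ has at $v$, then $w\Vdash\varphi(\bar a)$ if and only if $v\Vdash\varphi(\bar b)$.
\end{lemma}
\begin{proof}
We first note an extension property. Given $w'\geq w$ and $\bar c$ in $S_{w'}$, there are $v'\geq v$ and $\bar d$ in $S_{v'}$ such that $\bar a\bar c$ has the same type at $w'$ as $\bar b\bar d$ has at $v'$. To see this, kill the appropriate entries of $\bar b$, and choose the new entries among the unused points, which are dense.

We now use induction on $\varphi$. Atomic formulas, conjunctions and disjunctions are trivial. The extension property takes care of $\to$, $\forall$ and $\J$.

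Let $w\Vdash\psi(\bar a,c)$. If $c$ is $\infty$ or an entry of $\bar a$, the corresponding element is a witness at $v$. Otherwise we may assume that $c$ is dead, by persistence; killing $c$ does not change the type of $\bar a$. Since the dead points of $v$ are dense, one of them has the same position with respect to $\bar b$, and it is a witness. This settles $\exists$.

Finally, suppose that $w\nVdash a\in\A U(\bar a)$, where $a$ is an entry of $\bar a$, and let $b$ be the corresponding entry of $\bar b$. By the extension property and persistence, we may assume that a test for $a$ at $w$ itself misses $U(\bar a)$. We find a test for $b$, at an extension of $v$, which misses $U(\bar b)$.

If the test is of kind (i), the argument for $\exists$ shows that $S_v$ misses $U(\bar b)$.

If it is of kind (ii), kill all live points of $v$ except the entries of $\bar b$. The type of $\bar b$ is unchanged, and $\{b\}$ is now a test. It misses $U(\bar b)$ by the induction hypothesis.

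If it is of kind (iii), then $U(\bar a)$ is forced neither of $\infty$ nor of a certain live point above all rational entries of $\bar a$. Extend $v$, without killing anything, so that the live points are unbounded above. Take the test of kind (iii) with $r$ above all rational entries of $\bar b$. It misses $U(\bar b)$ by the induction hypothesis.
\end{proof}

\subsection{The laws which hold in the model}

\begin{lemma}\label{holds}
Every world forces all instances of $\Theta_n$, {\rm(BT)} and {\rm(Top)}.
\end{lemma}
\begin{proof}
We begin with $\Theta_n$. Suppose that a world does not force $a\in\A U$. Then, at some extension $w$, a test $Z$ for $a$ misses $U$. By persistence it is enough to prove $w\nVdash\theta^U_n(\{a\})$.

If $Z$ is of kind (i) or (ii), it is a test at $w$ for each of its elements. So, by induction on $k$, we have $w\nVdash\theta^U_k(F)$ for all finite inhabited $F\sub Z$.

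Let $Z$ be of kind (iii), so that $a=\infty$, and let $\bar p$ be the parameters of $U$. Call a world \emph{good} if it contains $\bar p$ with the same type as at $w$. Call a rational \emph{high} if it is above all rational entries of $\bar p$. By lemma~\ref{types}, at a good world $U$ is forced neither of $\infty$ nor of any high live point. We prove the following by induction on $k\leq n$.
\begin{quote}
If $v$ is good and $F$ consists of $\infty$ and of at most $n-k$ high live points of $v$, then $v\nVdash\theta^U_k(F)$.
\end{quote}
The case $k=0$ has just been noted. For the step from $k$ to $k+1$, let $F$ have at most $n-k-1$ rational elements and let $b\in F$. We refute the disjunct $b\in\A\{c\mid\theta^U_k(F\cup\{c\})\}$ at $v$.

If $b=\infty$, extend $v$ without killing anything so that the live points are unbounded above. Take a test of kind (iii) all of whose rational elements are high. The induction hypothesis applies to $F\cup\{c\}$ for every $c$ in this test.

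If $b\neq\infty$, kill all live points except those in $\bar p$ and in $F$. The resulting world is good. Since $b$ is high, the live points above $b$ all belong to $F$, and so $\{b\}$ is a test. The induction hypothesis applies to $F\cup\{b\}=F$.

This proves the claim. The case $k=n$ and $F=\{\infty\}$ gives $\Theta_n$.

Clearly $\A$ is monotone. It is expansive because every test for $a$ contains $a$. By monotonicity, $c\in\A U$ implies $\theta^U_1(\{a,c\})$, and so $a\in\A\A U$ implies $\theta^U_2(\{a\})$. Since $n\geq2$, it follows from (\ref{increasing}) and $\Theta_n$ that $\A$ is idempotent.

The axioms which involve only $\J$ are immediate. As soon as $\J V$ is inhabited it is the whole domain. This gives the third part of (Top), and it gives compatibility thanks to the tests of kind (i).
\end{proof}

\begin{lemma}\label{fails}
Every world forces $\theta^P_{n+3}(\{\infty\})$, and no world forces $\infty\in\A P$.
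\end{lemma}
\begin{proof}
Every world has an extension with a test of kind (iii), and such a test contains no dead point. This proves the second statement.

For the first, we show by induction on $k\leq n+2$ that $w\Vdash\theta^P_{k+1}(F)$ whenever $F\sub S_w$ contains $\infty$ and at least $n+2-k$ rationals.

Let $k=0$, and let $b$ be the least element of $F$. Consider a test for $b$ at some $w'\geq w$. If it is of kind (i), it contains a dead point. If it is of kind (ii), one of the $n+1$ or more rationals of $F$ above $b$ is dead at $w'$. In both cases the test contains some $c$ with $w'\Vdash\theta^P_0(F\cup\{c\})$. So $w\Vdash\theta^P_1(F)$.

For the induction step, use the disjunct for $\infty$: every test for $\infty$ contains a rational outside $F$. The case $k=n+2$ is the claim.
\end{proof}

Lemmas~\ref{holds} and \ref{fails} prove theorem~\ref{nonfinite}.

\section{The rational line}\label{rationals}

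We show that one space, in one model of set theory, refutes every formula without equality which is not a $\KT$-law. Let $V^{\mathcal O}$ be the Heyting-valued universe over the frame $\mathcal O$ of open subsets of Baire space $\N^\N$. We use two known facts.
\begin{itemize}
\item $V^{\mathcal O}$ is a model of IZF with the axiom DC of dependent choices, and its natural numbers are the standard ones \cite{grayson,FH}.
\item If a first-order sentence without equality is not intuitionistically derivable, then its value is not the top element in some $\mathcal O$-valued structure with constant domain $\N$; see \cite{kremer}.
\end{itemize}

\begin{theorem}\label{Q}
For an elementary sentence $\varphi$ without equality, the following are equivalent:
\begin{enumerate}
\item $Ax(\KT)\vdash\varphi$;
\item {\rm IZF+DC} proves that $\varphi$ holds in $\Q$ for all interpretations of its predicate symbols;
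\item in $V^{\mathcal O}$, $\varphi$ holds in $\Q$ for all interpretations of its predicate symbols.
\end{enumerate}
\end{theorem}

Call a relation on $\N$ \emph{semidecidable} if it has the form $\exists m\,(d(\bar x,m)=1)$ for a given function $d$ with values in $\{0,1\}$. The following lemma adapts the tree construction familiar from classical proofs of the McKinsey--Tarski theorem. Its proof is intuitionistic and uses no choice.

\begin{lemma}\label{map}
Let $(Z_u)_{u\in\N}$ be a base for a topology on $\N$, such that $a\in Z_u$ is semidecidable. Then there is a continuous open surjection from $\Q$ onto this space.
\end{lemma}
\begin{proof}
An inhabited semidecidable subset of $\N$ has an enumeration, obtained uniformly from $d$ by search. For each $a$, enumerate the $u$ with $a\in Z_u$, and let $N_k(a)$ be the intersection of the first $k$ of these $Z_u$. Thus $N_0(a)=\N$, and the $N_k(a)$ form a decreasing base of semidecidable open neighbourhoods of $a$.

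Let $T$ be the tree of finite sequences of triples $(\pm,k,j)$ with $k,j\in\N$. To each $s\in T$ we assign a semidecidable open subset $O(s)$ and a point $f(s)\in O(s)$. At the root, take $\N$ and $0$. For $t=s*(\pm,k,j)$, let
\[
O(t)=O(s)\cap N_k(f(s)),
\]
and let $f(t)$ be the $j$-th term in the enumeration of $O(t)$, which is inhabited by $f(s)$. Let $C_k(s)$ consist of $s$ and of all sequences which begin with some $s*(\pm,k',j)$ with $k'\geq k$. By construction,
\begin{equation}\label{image}
f[C_k(s)]=O(s)\cap N_k(f(s)).
\end{equation}

We order $T$ by arranging each subtree $C_0(s)$ as follows. First come the subtrees of the children $s*(-,k,j)$, in the lexicographic order of $(k,j)$. Then comes $s$. Then come the subtrees of the children $s*(+,k,j)$, in the reverse order. This is a decidable linear order.

Each $C_k(s)$ is convex and has elements on both sides of $s$. If $t\neq s$, then $t\notin C_k(s)$ for large $k$. It follows that the order is dense and has no endpoints, and that the $C_k(s)$ form a base of neighbourhoods of $s$ in the order topology. By (\ref{image}), $f$ is continuous and open, and it is onto because the root gives $f[T]=\N$.

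Finally, $T$ is order isomorphic to $\Q$ by Cantor's back-and-forth argument, which is constructive for decidable orders on $\N$.
\end{proof}

\begin{proof}(of theorem~\ref{Q})
Clearly 1 implies 2 and 2 implies 3. Suppose that 1 fails. By theorem~\ref{main}, the sentence $\bigwedge\KT^*\to\varphi^*$ is not derivable. It remains underivable if we forget the distinction between the two sorts. Indeed, it has no equality, so we can interpret the single sort as $S\times X$ and let each argument place read the appropriate component.

Hence there is an $\mathcal O$-valued structure, with $S=X=\N$, in which $\bigwedge\KT^*\to\varphi^*$ is not true. We regard it as a structure in $V^{\mathcal O}$. There the relation $\eps$ is semidecidable. For if $\gamma$ is the generic point of Baire space, then $a\eps u$ holds exactly when some initial segment of $\gamma$ belongs to the standard, and hence decidable, set of finite sequences whose basic open is contained in $\val{a\eps u}$.

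We now argue in $V^{\mathcal O}$, assuming 3 and $\KT^*$. Lemma~\ref{map} gives a continuous open surjection $f:\Q\to S$. Since $f$ is continuous and open, (\ref{operators}) gives
\[
f^{-1}\A U=cl\,f^{-1}U\qquad\textrm{and}\qquad f^{-1}\J U=int\,f^{-1}U.
\]
Interpret the predicate symbols on $\Q$ by inverse image. By induction, a formula without equality holds of $\bar x$ in $\Q$ if and only if it holds of $f(\bar x)$ in $S$; surjectivity is used for the quantifiers. So 3 gives $\varphi^*$. Thus 3 would make $\bigwedge\KT^*\to\varphi^*$ true, a contradiction.
\end{proof}

\section{Some counterexamples}\label{counterexamples}

A \emph{term} is built from unary predicate symbols by means of $\emptyset$, $\cap$, $\cup$, implication, $\A$ and $\J$. To refute inclusions between terms we use the relational models of constructive modal logic \cite{wij,AMPR}.

Let $M$ be a set with two preorders $\leq$ and $R$, and let $\sqsubseteq$ be the preorder generated by their union. Assign a $\leq$-upward closed subset of $M$ to each predicate symbol. We extend this to a $\leq$-upward closed subset $\|t\|$ for each term $t$. The propositional operations are interpreted as in the Kripke frame $(M,\leq)$, and:
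\begin{itemize}
\item[] $m\in\|\A t\|$ if every $m'\geq m$ has an $R$-successor in $\|t\|$;
\item[] $m\in\|\J t\|$ if every $m'\sqsupseteq m$ is in $\|t\|$.
\end{itemize}

\begin{lemma}\label{lifting}
If $\|s\|\not\sub\|t\|$ in such a model, then $s\sub t$ is not a $\KT$-law.
\end{lemma}
\begin{proof}
We build a Kripke model of $\KT^*$ whose sort $S$ is constantly $M\times\N$. Its nodes are certain finite sequences $\sigma$, ordered by extension, each with a map $\ell_\sigma:S\to M$. For the empty sequence, $\ell(m,i)=m$. If $\sigma$ is a node and $\ell_\sigma(x)\leq m$, then $\sigma*(x,m)$ is a node, and its map is $\ell_\sigma$ with the value at $x$ changed to $m$. Every $\ell_\sigma$ is onto. A predicate symbol $P$ is forced of $x$ at $\sigma$ if $\ell_\sigma(x)\in\|P\|$.

The elements of sort $X$ at $\sigma$ are the pairs $(O,\tau)$, where $O\sub M$ is $\sqsubseteq$-upward closed and $\tau$ is an initial segment of $\sigma$. We put $\sigma\Vdash x\eps(O,\tau)$ if both of the following hold:
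\begin{itemize}
\item $\ell_\sigma(x)\in O$;
\item if $\tau=\sigma$ and $\sigma$ ends with a pair $(y,m)$, then $m\mathrel{R}\ell_\sigma(x)$.
\end{itemize}
This relation is persistent, since the second requirement is void at all later nodes. The pair $(M,\langle\,\rangle)$ contains every point. The intersection of $(O,\tau)$ and $(O',\tau')$, with $\tau'$ at least as long as $\tau$, is $(O\cap O',\tau')$. So $\KT^*$ is forced.

It is enough to prove, by induction on a term $t$, that $\sigma\Vdash(x\in t)^*$ if and only if $\ell_\sigma(x)\in\|t\|$. The propositional cases are clear, because the values of $\ell$ at $x$ above $\sigma$ are exactly the $m\geq\ell_\sigma(x)$.

If $\ell_\sigma(x)\in\|\J t\|$, then $(\|\J t\|,\langle\,\rangle)$ is a neighbourhood of $x$ contained in $t$. Conversely, let $(O,\tau)$ be such a neighbourhood at $\sigma$. At the node $\sigma*(x,\ell_\sigma(x))$ its elements are all the points of $\ell_\sigma^{-1}O$. So $O\sub\|t\|$, and hence $\ell_\sigma(x)\in\|\J t\|$.

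Let $\ell_\sigma(x)\in\|\A t\|$, and let $x\eps(O,\tau)$ be forced at an extension $\sigma'$ of $\sigma$. There is an $R$-successor $m\in\|t\|$ of $\ell_{\sigma'}(x)$. Any $y$ with $\ell_{\sigma'}(y)=m$ lies at $\sigma'$ both in $(O,\tau)$ and in $t$. Conversely, suppose that some $m\geq\ell_\sigma(x)$ has no $R$-successor in $\|t\|$. At $\sigma'=\sigma*(x,m)$, the neighbourhood $(M,\sigma')$ of $x$ contains no point of $t$.
\end{proof}

\subsection{The real line satisfies more laws}

Write $\delta P$ for $\J(P\cup-P)$, the set of points near which $P$ is decidable.

\begin{proposition}\label{reals}
The inclusion
\[
\delta P\cap\delta Q\cap-P\cap\A\J P\ \sub\ -\J{-}(P\cap Q)\ \cup\ -\J{-}(P\cap-Q)
\]
holds for all subsets of the Dedekind reals, intuitionistically and without choice. It is not a $\KT$-law, and so it is not provable for $\Q$ in {\rm IZF+DC}.
\end{proposition}
\begin{proof}
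By translation, it is enough to consider the point $0$. So let $P$ and $Q$ be decidable on $(-\eta,\eta)$, with $\eta>0$ rational, and let $0\notin P$ and $0\in cl\,int\,P$. For every $k$ there is a rational in $P$ of absolute value less than $2^{-k-1}\eta$. Let $r_k$ be the first one in a fixed enumeration of $\Q$.

We first show, by a familiar argument, that $\forall j\,(\alpha_j=0)$ is decidable for every binary sequence $\alpha$. Let $z_k=r_j$ if $j$ is the least index $\leq k$ with $\alpha_j=1$, and $z_k=0$ if there is no such index. Then $|z_k-z_l|\leq2^{-k}\eta$ for $l\geq k$, and the limit $z$ satisfies $|z|\leq\eta/2$. If some $\alpha_j$ is $1$, then $z\in P$; if all are $0$, then $z=0\notin P$. So deciding whether $z\in P$ decides whether all $\alpha_j$ are $0$.

We can therefore define a binary sequence by putting $\beta_k=1$ if $r_j\notin Q$ for all $j\geq k$, and $\beta_k=0$ otherwise. We can also decide whether all $\beta_k$ are $0$.

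Suppose they are. Then $0\notin\J{-}(P\cap Q)$, since otherwise $r_j\notin Q$ for all large $j$, and some $\beta_k$ would be $1$. Suppose they are not. Then $0\notin\J{-}(P\cap-Q)$, since otherwise $r_j\in Q$ for all large $j$, and all $\beta_k$ would be $0$. This proves the inclusion for $\R$.

Now let $M=\{m_0,m_1,m_2,v_1,v_2\}$. Apart from reflexivity, put only
\[
m_0\leq m_1,\qquad m_0\leq m_2,\qquad m_0\mathrel Rv_1,\qquad m_1\mathrel Rv_1,\qquad m_2\mathrel Rv_2.
\]
Let $\|P\|=\{v_1,v_2\}$ and $\|Q\|=\{v_2\}$. Then $\|\delta P\|=\|\delta Q\|=M$ and $\|\J P\|=\{v_1,v_2\}$, so $m_0$ belongs to the left-hand side. But $m_1\in\|\J{-}(P\cap Q)\|$ and $m_2\in\|\J{-}(P\cap-Q)\|$, so $m_0$ does not belong to the right-hand side. We conclude by lemma~\ref{lifting} and theorem~\ref{Q}.
\end{proof}

\subsection{Closure and pseudo-complement generate infinitely many operators}

\begin{proposition}
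For $m>n$, the inclusion $(\A{-}{-})^mP\sub(\A{-}{-})^nP$ is not a $\KT$-law. In $V^{\mathcal O}$, none of these inclusions is true of all subsets of $\Q$.
\end{proposition}
\begin{proof}
Let $M$ consist of points $x_k$ for $k\geq0$ and $y_k$ for $k\geq1$. Apart from reflexivity, put only $y_k\leq x_{k-1}$ and $x_k\mathrel Ry_k$. Let $\|P\|=\{x_0\}$.

For any term $t$, we have $x_k\in\|{-}{-}t\|$ if and only if $x_k\in\|t\|$, and $y_k\in\|{-}{-}t\|$ if and only if $x_{k-1}\in\|t\|$. So $x_k\in\|\A{-}{-}t\|$ if and only if $x_k\in\|t\|$, or $k\geq1$ and $x_{k-1}\in\|t\|$. By induction, $x_k\in\|(\A{-}{-})^nP\|$ exactly when $k\leq n$. Now apply lemma~\ref{lifting} and theorem~\ref{Q}.
\end{proof}

\begin{remark}\rm
Two problems remain open. One is to axiomatize the laws of $\R$, which by proposition~\ref{reals} properly include the $\KT$-laws. The other concerns the opposite side of the Galois connection of \cite{CS}: to axiomatize the laws of the saturated basic topologies, in which $\J$ is the greatest interior operator compatible with $\A$.
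\end{remark}

\end{document}
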